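\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ohne}{\smallsetminus}
\newcommand{\Thb}{\bar{\Theta}}

\title{Irrational cuts in equidecompositions of rational polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Equidecomposability of rational polytopes under affine unimodular maps can be
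defined using rational pieces or using arbitrary real pieces. We prove that the
two notions agree for all polygons, and in every dimension for all
full-dimensional polytopes containing a point of each denominator. For arbitrary
rational polytopes, they agree after adding a unit cube.

The main step is valid for the whole rational affine group: the group generated
by the rational polytopes is an equivariant direct summand of the group generated
by all polytopes. In particular, every invariant valuation on rational polytopes
extends to an invariant valuation on all polytopes.
\end{abstract}

\maketitle

\tableofcontents

\section{Preliminaries}

\subsection{Introduction}

The lattice version of Hilbert's third problem asks when two rational polytopes
can be cut into relatively open simplices which correspond to each other under
affine unimodular maps. It has been studied by Betke and Kneser \cite{BK}, by
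Greenberg \cite{Gr} and by Haase and McAllister \cite{HM}, who proposed such
decompositions as an explanation for coincidences between Ehrhart functions.

There are two ways to read the problem, since one may or may not require the
pieces to be rational. Turner and Wu \cite{TW1}, \cite{TW2} developed invariants
for polygons which are built from the denominators of the pieces, so they had to
single out \emph{rational} equidecomposability as a notion of its own. This
raises the question whether there are really two notions: can irrational cuts
make two rational polytopes equidecomposable when rational cuts cannot?

The answer is no if all cuts have rational slopes. The positions of the cuts are
then subject to rational linear conditions only, so they can be perturbed. (This
is the setting of Hrushovski and Kazhdan \cite{HK}.) The answer is also no
whenever the Ehrhart function is known to be a complete invariant for rational
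equidecomposability, as for lattice polytopes of dimension at most three
\cite{Gr}, \cite{EHS}.

In general, no perturbation is possible. A unimodular map can preserve an
irrational hyperplane, and a cut along such a hyperplane is rigid. For unbounded
sets, these cuts do make a difference (Remark~\ref{rem:cones}). We will show that
bounded sets behave better: rational polytopes split off from real polytopes,
equivariantly under all rational affine maps (Theorem~\ref{thm:retract}). Hence no
additive invariant of rational polytopes is lost by allowing irrational cuts.

From this we get actual rational equidecompositions
(Theorem~\ref{thm:main}). For polygons, the question is settled completely. In
dimension three and higher, it is settled for every full-dimensional polytope
containing two lattice points, and for all polytopes after adding a unit cube. We
do not settle it for polytopes which are so small that they miss some
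denominator; see Section~\ref{sect:open}.

\subsection{The results in detail}

A \emph{polytope} is the convex hull of finitely many points of $\bbR^n$. A
\emph{polyhedron} is a finite union of relatively open simplices; it is bounded,
but need not be closed or convex. Both are called \emph{rational} if the vertices
can be chosen in $\bbQ^n$. We write $P^*$ for the closure of the interior of $P$.

Let $F(\bbQ^n)$ be the group of functions $\bbR^n\to\bbZ$ generated by the
indicator functions $1_P$ of all polytopes, and let $F_\bbQ(\bbQ^n)$ be the
subgroup generated by the rational ones. Lower-dimensional polytopes are not
neglected. The group $\Aff_n(\bbQ)=\GL_n(\bbQ)\ltimes\bbQ^n$ acts on both.

\begin{thm}\label{thm:retract}
For every $n$, there is a homomorphism
$\rho\colon F(\bbQ^n)\to F_\bbQ(\bbQ^n)$ which is the identity on
$F_\bbQ(\bbQ^n)$ and which commutes with $\Aff_n(\bbQ)$.
\end{thm}

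By a valuation, we mean a homomorphism from one of these two groups to an abelian
group. Composing with $\rho$ immediately gives:

\begin{cor}
Let $\Gamma$ be any subgroup of $\Aff_n(\bbQ)$. Every $\Gamma$-equivariant
valuation on rational polytopes, with values in any $\Gamma$-module, extends to a
$\Gamma$-equivariant valuation on all polytopes. Moreover, the maps
$H_i(\Gamma,F_\bbQ(\bbQ^n))\to H_i(\Gamma,F(\bbQ^n))$ are split injective for all
$i$.
\end{cor}

Now let $G:=\GL_n(\bbZ)\ltimes\bbZ^n$. Two polyhedra $P$ and $Q$ are
\emph{equidecomposable} if there are relatively open simplices $T_j$ and elements
$g_j\in G$ such that $P$ is the disjoint union of the $T_j$ and $Q$ is the
disjoint union of the $g_jT_j$. If the $T_j$ can be chosen rational, then $P$ and
$Q$ are \emph{rationally equidecomposable}, and we write $P\sim Q$. Disjoint
unions $P\sqcup C$ are formed after translating $C$ by a lattice vector. The
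\emph{denominator} of $x\in\bbQ^n$ is the least $d\ge1$ with $dx\in\bbZ^n$.

\begin{thm}\label{thm:main}
Let $n\ge2$ and let $P,Q\subset\bbR^n$ be equidecomposable rational polyhedra.
Then $P\sim Q$ in each of the following cases:
\begin{enumerate}
\item Each of $P^*$ and $Q^*$ contains a point of every denominator.
\item $n=2$, $P=P^*$ and $Q=Q^*$.
\end{enumerate}
\end{thm}

For $n=1$, and for points and segments in any dimension, the conclusion holds by
the perturbation argument mentioned above.

An equidecomposition preserves denominators, and it can be dilated by any positive
integer. A segment between two lattice points contains points of all denominators.
So (1) implies:

\begin{cor}
Let $n\ge2$ and let $P,Q\subset\bbR^n$ be equidecomposable rational polytopes.
Then $P\sqcup[0,1]^n\sim Q\sqcup[0,1]^n$. If $P$ is $n$-dimensional, then
$mP\sim mQ$ for every integer $m\ge1$ such that $mP$ contains two lattice points.
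\end{cor}

\begin{rem}\label{rem:cones}
Boundedness is essential in Theorem~\ref{thm:retract}. Let
$\gamma=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, let $K$ be the
cone spanned by $(1,0)$ and $(0,1)$, and let $K'$ be the cone spanned by $(2,1)$
and $(0,1)$. Applying $\gamma$ to the part of $K$ strictly below the expanding
eigenline of $\gamma$, and the identity to the rest, turns $K$ into $K'$.

On the other hand, choose a function $t$ on rational rays with
$t(\gamma r)=t(r)+1$. Assigning $t(r')-t(r)$ to the counterclockwise sector from
$r$ to $r'$ defines a $\gamma$-invariant valuation on rational cones, and this
valuation distinguishes $K$ from $K'$.
\end{rem}

In Section~\ref{sect:flags}, we describe polytopes by flags and prove that the
contribution of the ``totally irrational'' flags is a projective module. This is
the reason why a splitting exists. All other irrational flags come from quotient
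spaces, and Section~\ref{sect:families} provides the tool to pull them back.
Theorems~\ref{thm:retract} and~\ref{thm:main} are proved in
Sections~\ref{sect:retract} and~\ref{sect:main}.

\section{Flats and flags}\label{sect:flags}

\subsection{Notation}

Let $A$ be an affine space over $\bbQ$ of finite dimension $n$, let $A_\bbR$ be its
extension to $\bbR$, and let $\dir A$ be its space of translations. We define
$F(A)$, $F_\bbQ(A)$ and $\Aff(A)$ as above. A \emph{flat} is a non-empty affine
subspace of $A_\bbR$. We identify a rational flat with the affine space over $\bbQ$
formed by its rational points.

\begin{defn}
For a flat $W$, let $\hull W$ be the smallest rational flat containing $W$, and let
$\core W\subset\dir A$ be the space of rational vectors parallel to $W$. We call
$W$ \emph{spanning} if $\hull W=A_\bbR$, and \emph{totally irrational} if in
addition $\core W=0$.
\end{defn}

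Since there are only countably many rational flats, almost all points of a spanning
flat are spanning.

For a flat $W$, let $B(W)$ be the poset of flats strictly contained in $W$. We
identify posets with their order complexes, and we use three standard facts.
\begin{itemize}
\item[(H1)] An order-preserving self-map $\phi$ of a poset with $\phi(x)\ge x$ for
all $x$, or with $\phi(x)\le x$ for all $x$, is homotopic to the identity
\cite{Qu}.
\item[(H2)] Let $X$ generate a vector space of dimension $r\ge1$. The poset of
proper non-zero subspaces generated by subsets of $X$ has reduced homology only in
degree $r-2$ \cite{Fo}.
\item[(H3)] Consider a family of affine hyperplanes in $\bbR^k$, $k\ge1$, whose
normal vectors generate $\bbR^k$. The poset of non-empty intersections of one or
more of them has reduced homology only in degree $k-1$ \cite{WW}.
\end{itemize}
In (H2) and (H3), the infinite case follows from the finite one by taking direct
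limits. By (H3), $B(W)$ has reduced homology only in degree $\dim W-1$. (The empty
poset has reduced homology in degree $-1$.)

\subsection{Flag coefficients}

For a flat $W$ of dimension $k$, let $T(W)$ be the group generated by the indicator
functions of polytopes in $W$, modulo functions vanishing almost everywhere on $W$.
(For a point, $T(W)=\bbZ$.) A \emph{chain} on $W$ is an element of $T(W)$ together
with an orientation of $W$, where reversing the orientation changes the sign.

If $c$ is a chain on $W$ and $W'$ is a hyperplane of $W$, then $\partial_{W'}c$
denotes the part of the boundary of $c$ lying in $W'$. It is the jump of $c$ across
$W'$. Only finitely many jumps are non-zero, and if $k\ge1$, then they vanish all
only for $c=0$. Given a complete flag $\sigma=(W_0\subset\dots\subset W_{k-1})$ in
$B(W)$, set
\[
c_\sigma:=\partial_{W_0}\cdots\partial_{W_{k-1}}c\in\bbZ .
\]
We say that a flat \emph{occurs} in $c$ if it belongs to some $\sigma$ with
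$c_\sigma\ne0$.

A finitely supported function on complete flags is a cycle, i.e.\ an element of
$\tilde H_{k-1}(B(W))$, if and only if for every flag in which exactly one dimension
is missing, its values on the completions of that flag add up to zero. The next
lemma is classical; see \cite{Du}.

\begin{lem}\label{lem:flags}
For $k\ge1$, the map $c\mapsto(c_\sigma)_\sigma$ is an isomorphism from the chains
on $W$ to $\tilde H_{k-1}(B(W))$.
\end{lem}

\begin{proof}
The cycle conditions express $\partial\partial=0$, and injectivity follows by
induction on $k$. Surjectivity is clear for $k=1$. For $k\ge2$, a cycle yields by
induction a chain $c_{W'}$ on each hyperplane $W'$. The conditions for flags without
a hyperplane say that $\sum c_{W'}$ has no boundary. So this sum is the boundary of
the cone over it from any point.
\end{proof}

\subsection{The totally irrational part}

Suppose $n\ge1$. Set $B:=B(A_\bbR)$, and let $B_0\subset B$ consist of the flats
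which are not totally irrational. Define
\[
\Lambda(A):=H_{n-1}(B,B_0).
\]
Its elements are the finitely supported functions on those complete flags which
contain a totally irrational flat. They have to satisfy the cycle condition for each
flag which has one missing dimension and contains a totally irrational flat.

After orienting $A_\bbR$, Lemma~\ref{lem:flags} gives a map
$F(A)\to T(A_\bbR)\to\Lambda(A)$. We twist the action of $\Aff(A)$ on $\Lambda(A)$ by
the sign of the determinant, so that this map is equivariant.

\begin{prop}\label{prop:proj}
The map $F(A)\to\Lambda(A)$ is surjective, and $\Lambda(A)$ is a projective
$\bbZ[\Aff(A)]$-module.
\end{prop}

The proof uses two lemmas.

\begin{lem}\label{lem:conn}
Both $\tilde H_*(B_0)$ and $H_*(B,B_0)$ vanish outside degree $n-1$.
\end{lem}

\begin{proof}
By (H1), applied to $W\mapsto\hull W$, the poset of non-spanning flats is homotopy
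equivalent to the poset of proper rational flats. By (H3), it has reduced homology
only in degree $n-1$. We now add the other flats, one dimension at a time. It is
enough to check that the link of each new flat $W$ has reduced homology only in
degree $n-2$. This link is the join of a lower part and an upper part. With
$k:=\dim W$, we will see that these have reduced homology only in degrees $k-1$ and
$n-k-2$, respectively.

First add the spanning flats with non-zero core, by decreasing dimension; this gives
$B_0$. The upper part consists of all proper flats strictly containing $W$, so (H2)
applies to it. The lower part consists of the non-spanning flats $W'\subset W$. The
map $W'\mapsto W\cap\hull W'$ retracts it to the intersection poset of the
arrangement cut out on $W$ by the rational hyperplanes, so (H3) applies.

Next add the totally irrational flats, by increasing dimension. Now the lower part
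is all of $B(W)$. The upper part consists of the proper flats $W'\supset W$ with
non-zero core. The map $W'\mapsto W+(\core W')_\bbR$ retracts it to the poset of
proper non-zero subspaces of $\dir A_\bbR/\dir W$ generated by images of rational
vectors, so (H2) applies.
\end{proof}

For a subgroup $S\subset\Aff(A)$, we write $B^S$ and $B_0^S$ for the posets of
$S$-invariant flats in $B$ and $B_0$.

\begin{lem}\label{lem:fixed}
If $S\ne\{1\}$, then the inclusion $B_0^S\subset B^S$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Write $A$ as the hyperplane $h=1$ in a $\bbQ$-vector space $V$, so that
$S\subset\GL(V)$. Flats correspond to the subspaces of $V_\bbR$ which are not
contained in $\ker h$. Let $\calA\subset\operatorname{End}(V)$ be the $\bbQ$-algebra
spanned by $S$, and let $J$ be its Jacobson radical. There is a homomorphism
$\varepsilon\colon\calA\to\bbQ$ with $h\circ a=\varepsilon(a)h$.

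By (H1), it is enough to find an order-preserving map $\phi\colon B^S\to B_0^S$
which only enlarges flats or only shrinks them.

Suppose $J\ne0$. Then $JV$ is a non-zero rational subspace of $\ker h$. Set
$\phi(W):=W+JV_\bbR$. This is still a proper subspace, because $W$ is
$\calA$-invariant and $J$ is nilpotent. The corresponding flat has non-zero core.

Suppose $J=0$. Then $\calA$ is semisimple, so it contains an idempotent $e$ with
$\varepsilon(e)=1$ and $ae=\varepsilon(a)e$ for all $a\in\calA$. Set
$\phi(W):=eW\subset W$. This is not contained in $\ker h$, since $h\circ e=h$. It is
contained in the fixed space of $S$, which is a proper rational subspace. So the
corresponding flat is not spanning.
\end{proof}

We pass from fixed points to projectivity in the way familiar from the work of Brown
\cite{Br} and Quillen \cite{Qu} on subgroup complexes.

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
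Surjectivity follows from Lemma~\ref{lem:flags} and $\tilde H_{n-2}(B_0)=0$.

Let $B_1$ be the union of the complex $B_0$ and of all complexes $B^S$ with
$S\ne\{1\}$. The family of these $B^S$ is closed under intersections. So
Lemma~\ref{lem:fixed}, Mayer--Vietoris and a direct limit give $H_*(B_1,B_0)=0$.

The members of a flag have different dimensions. Hence an element stabilizing a
simplex fixes all its vertices, and the simplices outside $B_1$ have trivial
stabilizer. Thus the groups $C_i$ of simplicial chains of the pair $(B,B_1)$ are free
$\bbZ[\Aff(A)]$-modules, also after twisting by a sign. By Lemma~\ref{lem:conn}, the
sequence
\[
0\to\Lambda(A)\to C_{n-1}\to\dots\to C_0\to0
\]
is exact. So it splits, and $\Lambda(A)$ is a direct summand of $C_{n-1}$.
\end{proof}

\begin{defn}\label{defn:L}
For each $n\ge1$, choose an $\Aff_n(\bbQ)$-invariant subgroup
$L(\bbQ^n)\subset F(\bbQ^n)$ which maps isomorphically onto $\Lambda(\bbQ^n)$. By
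transport, this defines $L(A)\subset F(A)$ for every $A$ of positive dimension. If $A$
is a point, set $L(A):=F(A)=\bbZ$.
\end{defn}

By invariance, every rational affine isomorphism $A\to A'$ carries $L(A)$ to $L(A')$.

\section{Rational families of polytopes}\label{sect:families}

In this section, we fix a rational affine space $N$ and a subspace $R\subset\dir N$.
Let $q\colon N_\bbR\to(N/R)_\bbR$ be the projection. A flat is \emph{vertical} if it
is a union of fibers of $q$. A fiber over a spanning point is called \emph{generic}.

\begin{defn}
An \emph{orthant} is a set $\{l_1\ge0,\dots,l_k\ge0\}\subset N_\bbR$, where $k\ge0$
and the $l_i$ are rational affine functions whose linear parts are linearly
independent on $R$. Let $\calO=\calO(N,R)$ be the group generated by the indicator
functions of orthants.

Let $\Theta=\Theta(N,R)$ consist of those $\theta\in\calO$ whose support meets the
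preimage of each bounded set in a bounded set. Let $\Thb=\Thb(N,R)$ be $\Theta$ modulo
the functions vanishing almost everywhere on $N_\bbR$.
\end{defn}

The group $\Thb$ is torsion-free. If $M\subset N$ is a rational hyperplane which is
not vertical, then extension by zero embeds $\calO(M,R\cap\dir M)$ into $\calO$. This
follows from $1_{l=0}=1_{l\ge0}+1_{-l\ge0}-1$.

We call a function \emph{rational polyhedral} if it is a polynomial over $\bbZ$ in
indicator functions of closed rational half-spaces. The next lemma is a relative form
of the circuit relations of Varchenko and Gelfand \cite{VG}.

\begin{lem}\label{lem:reduce}
Every rational polyhedral function on $N_\bbR$ is a finite sum
$\sum(g_i\circ q)\theta_i$, where $\theta_i\in\calO$ and the $g_i$ are rational
polyhedral.
\end{lem}

\begin{proof}
Consider a product of functions $1_{l_i\ge0}$. If it does not come from an orthant,
then some non-empty subfamily of the $l_i$ satisfies $\sum a_il_i=c\circ q$, where
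$a_i\in\bbQ^\times$ and $c$ is a rational affine function. For this subfamily, set
$e_i:=1_{l_i\ge0}$ if $a_i>0$ and $e_i:=1-1_{l_i\ge0}$ if $a_i<0$.

Over $\{c<0\}$ we have $\prod e_i=0$, and over $\{c>0\}$ we have $\prod(1-e_i)=0$.
Over $\{c=0\}$, the first identity holds if some $a_i$ is negative, and the second one
holds otherwise. So over each of the three sets, our product can be expressed by
products with fewer factors. Now use induction.
\end{proof}

In particular, $\Theta(N,\dir N)=F_\bbQ(N)$.

\begin{lem}\label{lem:fiber}
Let $X=q^{-1}(y)$ be a generic fiber and let $\theta\in\calO$.
\begin{enumerate}
\item If $\theta$ vanishes on $X$, then $\theta=0$.
\item If $\theta$ has bounded support on $X$, then $\theta\in\Theta$.
\item If $\theta$ vanishes almost everywhere on $N_\bbR$, then it does so on each
fiber. If it vanishes almost everywhere on $X$, then it does so on $N_\bbR$.
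\item If $\theta\in\Theta$ vanishes almost everywhere, then it is a sum of elements of
groups $\Theta(M,R\cap\dir M)$, where the $M$ are non-vertical rational hyperplanes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\theta$ as a combination of orthants with at most $k$ inequalities, where
$k$ is minimal. If $k=0$, then $\theta$ is constant and we are done. Otherwise, group
the orthants with exactly $k$ inequalities according to their apex
$\{l_1=\dots=l_k=0\}$. Fix one such apex $M$; it maps onto $(N/R)_\bbR$.

A rational affine function which vanishes on $M\cap X$ vanishes on $M$. Indeed, its
restriction to $M$ has the form $c\circ q$ with $c$ rational and $c(y)=0$, and $y$ is
spanning. So we can choose $z\in M\cap X$ such that every function $l$ appearing in our
expression which vanishes at $z$ vanishes on $M$.

Discard the orthants not containing $z$, and in the other ones, keep only the
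inequalities which are equalities at $z$. The resulting function $\theta_z$ agrees with
$\theta$ near $z$. It is invariant under translations along $M$ and under positive
homotheties with center $z$. As it vanishes on $X$ near $z$, and as
$X+\dir M_\bbR=N_\bbR$, we get $\theta_z=0$.

In this process, the orthants with apex $M$ did not change, and all other surviving
orthants have fewer than $k$ inequalities. So the part of $\theta$ with apex $M$ is a
combination of orthants with fewer than $k$ inequalities. This holds for each $M$,
contradicting the minimality of $k$.

(2) For $v\in R\ohne\{0\}$, the function $x\mapsto\lim_{t\to\infty}\theta(x+tv)$ lies
in $\calO$ and vanishes on $X$. So it is zero by (1). Now $\theta$ is constant on the
cells of a rational hyperplane arrangement. If a cell met the preimage of a bounded set
in an unbounded set, then it would be stable under adding positive multiples of some
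$v\in R\ohne\{0\}$. Hence $\theta$ vanishes on all such cells.

(3) and (4) The function $\theta$ is locally constant outside finitely many
non-vertical rational hyperplanes. This gives the first part of (3).

Suppose that $\theta$ vanishes almost everywhere on $X$. Then its restriction to $X$ is
a combination of indicator functions of cells, each of which is contained in one of
these hyperplanes $M$. By Lemma~\ref{lem:reduce} applied in $M$, each of these indicator
functions is the restriction of an element of $\calO(M,R\cap\dir M)$. By (1), $\theta$
is the same combination of these elements, which proves (3). If $\theta\in\Theta$, then
the cells are bounded, and (2) gives (4).
\end{proof}

\begin{lem}\label{lem:product}
Let $\bar W\subset(N/R)_\bbR$ be a spanning flat and set $W:=q^{-1}(\bar W)$. Then
$g\otimes\theta\mapsto(g\circ q)\theta$ defines an injective map
\[
T(\bar W)\otimes\Thb\to T(W).
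\]
Its image contains every $f\in T(W)$ which jumps only across vertical hyperplanes of $W$
and across intersections of $W$ with rational hyperplanes.
\end{lem}

\begin{proof}
The map is well-defined by Lemma~\ref{lem:fiber}~(3). Any tensor can be written as
$\sum1_{P_i}\otimes\theta_i$, where the $P_i$ are full-dimensional polytopes in $\bar W$
with disjoint interiors. If its image is zero, then $\theta_i$ vanishes almost everywhere
on almost every fiber over $P_i$. Almost all of these fibers are generic, so $\theta_i=0$
in $\Thb$.

Now let $f$ be as in the statement. We represent it by a combination of indicator
functions of bounded open chambers of an arrangement of hyperplanes of the two given
kinds. By Lemma~\ref{lem:reduce}, we have $f=\sum_c(1_c\circ q)\theta_c$, where $c$ runs
through the cells of an arrangement in $\bar W$ and $\theta_c\in\calO$.

Only the open cells $c$ matter. For these, $\theta_c$ agrees with $f$ on the generic
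fibers over $c$. By Lemma~\ref{lem:fiber}, we get $\theta_c\in\Theta$, and $\theta_c=0$
if $c$ is unbounded.
\end{proof}

We orient $R$, and we give $q^{-1}(\bar W)$ the orientation of $\bar W$ followed by that
of $R$. The functions $\theta$ do not jump across vertical hyperplanes. Therefore
\begin{equation}\label{eq:jump}
\partial_{q^{-1}(\bar W')}\bigl((g\circ q)\theta\bigr)
=\bigl((\partial_{\bar W'}g)\circ q\bigr)\theta
\end{equation}
for each chain $g$ on $\bar W$ and each hyperplane $\bar W'\subset\bar W$.

\section{Proof of Theorem~\ref{thm:retract}}\label{sect:retract}

We first decompose polytopes up to lower-dimensional ones, and then we put the different
dimensions together.

\subsection{The top-dimensional part}

\begin{prop}\label{prop:top}
For every rational affine space $N$, multiplication defines an isomorphism
\[
\bigoplus_{R\subset\dir N}L(N/R)\otimes\Thb(N,R)\to T(N_\bbR).
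\]
\end{prop}

\begin{proof}
Set $n:=\dim N$; we may suppose $n\ge1$. Orient $N_\bbR$. Let $T^m\subset T(N_\bbR)$
consist of those $f$ such that each spanning flat occurring in $f$ has a core of
dimension at least $m$. We have $T^0=T(N_\bbR)$. Moreover, $T^n$ is the image of
$F_\bbQ(N)$, i.e.\ the summand for $R=\dir N$.

Consider a product $(\lambda\circ q)\theta$ belonging to a subspace $R$. Each flat
occurring in it is an intersection of vertical hyperplanes and rational hyperplanes. If
such a flat is spanning, then no rational hyperplane contains it, so its core contains
$R$. Hence the summand for $R$ maps to $T^{\dim R}$.

It remains to show that for $m<n$, the summands with $\dim R=m$ map isomorphically onto
$T^m/T^{m+1}$. For each such $R$, we will construct a homomorphism
\[
\Phi_R\colon T^m\to\Lambda(N/R)\otimes\Thb(N,R)
\]
with the following properties:
\begin{itemize}
\item[(a)] $\Phi_R(f)=0$ if and only if no spanning flat with core $R$ occurs in $f$.
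\item[(b)] $\Phi_R((\lambda\circ q)\theta)=[\lambda]\otimes\theta$ for
$\lambda\in L(N/R)$ and $\theta\in\Thb(N,R)$, where $[\lambda]$ is the class of $\lambda$
in $\Lambda(N/R)$.
\end{itemize}
This is enough. By (a), each $f$ has only finitely many non-zero $\Phi_R(f)$, the common
kernel of the $\Phi_R$ is $T^{m+1}$, and $\Phi_R$ kills the summands for all other
subspaces of dimension $m$. By (b) and Definition~\ref{defn:L}, it is bijective on the
summand for $R$.

\medskip

Fix $R$ and $f\in T^m$. Let $\bar\sigma=(\bar W_0\subset\dots\subset\bar W_{n-m-1})$ be a
complete flag in $(N/R)_\bbR$ with a totally irrational member $\bar W_j$. Set
$W_i:=q^{-1}(\bar W_i)$. Then $W_j$ is spanning and has core $R$. Consider the chain
\[
f_j:=\partial_{W_j}\cdots\partial_{W_{n-m-1}}f .
\]
If $f_j$ jumps across a hyperplane $W'$ of $W_j$, then $W'$ occurs in $f$. If $W'$ is
spanning, then its core is a subspace of $R$ of dimension at least $m$, so $W'$ is
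vertical. Otherwise, $W'$ is the intersection of $W_j$ with a rational hyperplane.

So by Lemma~\ref{lem:product}, we can view $f_j$ in a unique way as a chain on $\bar W_j$
with coefficients in $\Thb$. Define
\[
\Phi_R(f)(\bar\sigma):=\partial_{\bar W_0}\cdots\partial_{\bar W_{j-1}}f_j\in\Thb .
\]
By \eqref{eq:jump} and the injectivity in Lemma~\ref{lem:product}, this does not depend
on the choice of $j$. It is non-zero for only finitely many $\bar\sigma$.

We check the cycle conditions. Take a flag which has a totally irrational member
$\bar W_j$ and in which exactly the dimension $i$ is missing. If $i<j$, then the
condition follows from Lemma~\ref{lem:flags} for $\bar W_j$. If $i>j$, then every flat
containing $W_{i-1}$ is vertical. So $\partial\partial=0$ in $N_\bbR$ shows that the
chains $f_j$ belonging to the different completions already add up to zero. As $\Thb$ is
torsion-free, we conclude $\Phi_R(f)\in\Lambda(N/R)\otimes\Thb$.

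The spanning flats with core $R$ are exactly the preimages of the totally irrational
flats. Such a flat occurs in $f$ if and only if one of the corresponding chains $f_j$ is
non-zero. A non-zero chain with coefficients in the torsion-free group $\Thb$ has a
non-zero flag coefficient. This proves (a), and (b) follows from \eqref{eq:jump}.
\end{proof}

\subsection{Construction of $\rho$}

Let $A:=\bbQ^n$. For a rational flat $N\subset A$ and a subspace $R\subset\dir N$, let
$E(N,R)\subset F(A)$ be the group generated by the products $(\lambda\circ q)\theta$ with
$\lambda\in L(N/R)$ and $\theta\in\Theta(N,R)$, extended by zero outside $N_\bbR$. Note
that $E(N,\dir N)=F_\bbQ(N)$.

Let $F_0\subset F(A)$ consist of the functions vanishing at all rational points, and set
\[
F_{\mathrm{irr}}:=F_0+\sum_N\ \sum_{R\ne\dir N}E(N,R).
\]
This group is invariant under $\Aff(A)$. We claim that
$F(A)=F_\bbQ(A)\oplus F_{\mathrm{irr}}$. The projection to the first summand then proves
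Theorem~\ref{thm:retract}.

\medskip

\emph{The two groups generate $F(A)$.} We show
$F(N)\subset F_\bbQ(A)+F_{\mathrm{irr}}$ by induction on $\dim N$. By
Proposition~\ref{prop:top}, it is enough to treat $1_P$ for a polytope $P\subset N_\bbR$
of dimension less than $\dim N$. If the affine span of $P$ contains no rational point,
then $1_P\in F_0$. Otherwise, its rational points form a rational flat
$N'\subsetneq N$. Modulo $F_0$, we can replace $P$ by $P\cap N'_\bbR$, and the induction
hypothesis applies.

\medskip

\emph{The sum is direct.} Suppose that a finite sum $\sum e_{N,R}$ with
$e_{N,R}\in E(N,R)$ vanishes at all rational points. We have to show that its ``rational
part'' $\sum_Ne_{N,\dir N}$ is zero.

Let $N$ be a flat of maximal dimension appearing in the sum. The other flats meet $N$ in
proper subflats, and rational points are dense in $N_\bbR$. So $\sum_Re_{N,R}$ vanishes
almost everywhere on $N_\bbR$.

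Lift each $e_{N,R}$ to $L(N/R)\otimes\Theta(N,R)$. By Proposition~\ref{prop:top}, the lift
becomes zero in $L(N/R)\otimes\Thb(N,R)$. Hence $e_{N,R}$ is a sum of products
$(\lambda\circ q)\theta$ in which $\theta$ vanishes almost everywhere. By
Lemma~\ref{lem:fiber}~(4), we may suppose that each such $\theta$ lies in
$\Theta(M,R\cap\dir M)$ for a non-vertical rational hyperplane $M\subset N$.

The natural map $M/(R\cap\dir M)\to N/R$ is an isomorphism, so it identifies the
corresponding groups $L$. Therefore our product lies in $E(M,R\cap\dir M)$. Moreover, we
have $R\cap\dir M=\dir M$ if and only if $R=\dir N$.

Thus we can rewrite the sum without using $N$, introducing only flats of smaller
dimension, and without changing the rational part. After finitely many steps the sum is
empty, so the rational part is zero.
\hspace*{\fill}\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

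Theorem~\ref{thm:retract} yields a rational equidecomposition after adding the same
polyhedron to both sides. We remove this polyhedron by the method of Zylev (see \cite{Zy}
and \cite{Sa}). In the Euclidean case, that method relies on moving small pieces to
arbitrary places. This is impossible here, since $G$ preserves denominators, and
Lemma~\ref{lem:compare} will serve as a replacement.

Throughout this section, $n\ge2$. Until Section~\ref{subsect:case1}, all polyhedra and
simplices are rational. We write $P\preceq Q$ if $P$ is rationally equidecomposable with
a subset of $Q$.

\subsection{Moving small pieces}

The points of a given denominator form a single $G$-orbit.

\begin{lem}\label{lem:dense}
If $O\subset\bbR^n$ is open and non-empty, then the complement of $G\cdot O$ consists of
the rational points of finitely many denominators.
\end{lem}

\begin{proof}
Suppose that $x$ has an irrational coordinate, say $x_1$. Adding multiples of $x_1$, we
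can bring the other coordinates close to any given values modulo $1$, with $x_2$
irrational. Then we adjust $x_1$ by a multiple of $x_2$. So the orbit of $x$ is dense.

The orbit of denominator $d$ contains all points $(a_1/d,\dots,a_n/d)$ with $a_1$ prime
to $d$. The gaps between consecutive integers prime to $d$ are $o(d)$, so this orbit meets
$O$ for large $d$.
\end{proof}

\begin{lem}\label{lem:cone}
Let $s$ be an open $n$-simplex, and let $x$ be a rational point with the same denominator
as some vertex of $s$.
\begin{enumerate}
\item If $K$ is a closed pointed rational cone, then some element of $G$ maps the part of
$(x+K)\ohne\{x\}$ near $x$ into $s$.
\item If $O$ is a sufficiently small cube centered at $x$, then $O\ohne\{x\}\preceq s$.
\end{enumerate}
\end{lem}

\begin{proof}
We may suppose that $x$ is a vertex of $s$. Let $v$ be an integer vector with
$\pm v\notin K$. There is an integral linear form $\ell$ with $\ell(v)=0$ which is
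positive on $K\ohne\{0\}$. If $m$ is a multiple of the denominator of $x$, then
\[
x+u\mapsto x+u+m\,\ell(u)\,v
\]
lies in $G$. For large $m$, it moves $K$ into an arbitrarily narrow cone around $v$.

Choose an integer vector $w$ pointing from $x$ into $s$. Apply the construction first with
some $v$ not proportional to $w$, and then with $w$. This gives (1). For (2), apply (1) to
the $2^n$ coordinate orthants and to $2^n$ disjoint open simplices in $s$ with vertex $x$.
\end{proof}

\begin{lem}\label{lem:compare}
For each $v>0$, there is a $\delta>0$ with the following property. Suppose that $C$ is a
polyhedron contained in a cube of side $\delta$, and that $Y$ is a polyhedron with
$\vol(Y\cap[0,1]^n)\ge v$ and $\overline C\subset G\cdot Y^*$. Then
$C\ohne Z\preceq Y$ for some finite set $Z\subset\bbQ^n$.
\end{lem}

\begin{proof}
Set $w:=v/(3n)$, and choose $\delta<1$ with $(3\delta)^{n-1}<w$.

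Using Lemma~\ref{lem:dense}, choose a polyhedron $Y_0\subset Y$ of volume less than $v/2$
with $G\cdot Y_0^*=G\cdot Y^*$: take a small cube, and add one small simplex for each of
the finitely many denominators which are still missing. Then choose disjoint polyhedra
$Y_1,\dots,Y_n\subset(Y\ohne Y_0)\cap(0,1)^n$, each of volume greater than $w$. We view
them in the torus $\bbT=\bbR^n/\bbZ^n$.

Fix $i\ge1$. Take a continuous function $\psi\colon\bbT\to[0,1]$ with support in the
interior of $Y_i$ and with $\int\psi>w$. If $h$ is a primitive integral linear form, then
the mean of $\psi$ on $\{h=c\}$ tends to $\int\psi$ for $|h|\to\infty$, uniformly in $c$.
Indeed, this is clear for characters, and the general case follows by uniform
approximation.

Each such $h$ becomes the coordinate $x_i$ after applying an element of $\GL_n(\bbZ)$. So
after replacing $Y_i$ and $\psi$ by their images, we may suppose that $\psi$ has mean
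greater than $w$ on each slice $\{x_i=c\}$. (From now on, we treat the $Y_i$ separately,
so they need not stay disjoint.)

Cut $\bbT$ into cubes of side $1/M$, where $M\ge2/\delta$ is large and the same for all
$i$. Then each of the $M$ layers perpendicular to the $i$-th axis contains at least
$wM^{n-1}$ cubes lying in $Y_i$. On the other hand, the projection of $C$ along the $i$-th
axis is covered by at most $(2M\delta+2)^{n-1}<wM^{n-1}$ cubes of side $1/(2M)$.

Call $c\in\bbR$ \emph{bad} if it is rational with denominator at most $4M$. Suppose that
$c$ is not bad. Then the slice $\{x_i=c\}$ lies in the interior of a layer. The shears
\[
x_j\mapsto x_j+a_jx_i\qquad(j\ne i,\ a_j\in\bbZ)
\]
act on this slice by translations, and the multiples of $c$ leave no gap of length
$1/(4M)$ modulo $1$. So we can use shears to move the small cubes into the interiors of
different large cubes lying in $Y_i$. The same shears work for all slices near $c$.

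Shears preserve $x_i$, so these embeddings can be combined over disjoint intervals. By
compactness, we get $C_i\preceq Y_i$ for every polyhedron $C_i\subset C$ such that $x_i$
takes no bad value on $\overline{C_i}$.

Let $Z$ be the finite set of points of $\overline C$ all of whose coordinates are bad. By
Lemma~\ref{lem:cone}, small punctured cubes around these points can be embedded disjointly
into $Y_0$. The rest of $C$ can be partitioned into polyhedra $C_1,\dots,C_n$ as above.
\end{proof}

\subsection{Cancellation}

\begin{prop}\label{prop:cancel}
Let $P$, $Q$, $C$ be rational polyhedra such that $U:=G\cdot P^*=G\cdot Q^*$ is non-empty
and contains $\overline C$. If $P\sqcup C\sim Q\sqcup C$, then $P\sim Q$.
\end{prop}

\begin{proof}
After a lattice translation, we have $2v:=\vol(P\cap[0,1]^n)>0$. Choose $\delta$ as in
Lemma~\ref{lem:compare}, with $\delta^n\le v$. We can cut $C$ into pieces and cancel them
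one at a time, since adding pieces of $C$ to $P$ and $Q$ changes neither $U$ nor the
validity of our lower bound for the volume. So suppose that $C$ lies in a cube of side
$\delta$.

Let $\phi\colon P\sqcup C\to Q\sqcup C$ be the bijection given by a rational
equidecomposition, and set $Y:=P\cap\phi^{-1}(Q)$. Then $\vol(Y\cap[0,1]^n)\ge v$.

We first modify $\phi$ to get $G\cdot Y^*=U$. By Lemma~\ref{lem:dense}, only finitely many
denominators can be missing. Let $d$ be one of them. As $P^*$ contains a point of
denominator $d$, there is an open $n$-simplex $s\subset P\ohne Y$ with a vertex of
denominator $d$. As $Q^*$ contains such a point and $Y^*$ does not, there is also an open
$n$-simplex $s'\subset C$ with a vertex of denominator $d$ and with $\phi(s')\subset Q$.

By Lemma~\ref{lem:cone}, we can shrink $s$, keeping its vertex, such that $gs\subset s'$
for some $g\in G$. Compose $\phi$ with the involution which exchanges $s$ and $gs$. This
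replaces $Y$ by $Y\cup s$, so $d$ is no longer missing.

Now Lemma~\ref{lem:compare} gives $C\preceq Y\sqcup Z$ for a finite set $Z$. Set
\[
D:=C\cap\phi^{-1}(C),\qquad P':=P\ohne Y,\qquad Q':=Q\ohne\phi(Y).
\]
Decomposing the two copies of $C$ shows $D\sqcup P'\sim C\sim D\sqcup Q'$. Since
$D\subset C$, we have $Y\sqcup Z\sim Y'\sqcup D$ for some $Y'$. Hence
\[
P\sqcup Z\ \sim\ Y'\sqcup D\sqcup P'\ \sim\ Y'\sqcup D\sqcup Q'\ \sim\ Q\sqcup Z .
\]
Finally, a single point $z$ can always be cancelled: if the bijection does not fix $z$,
send the preimage of $z$ directly to the image of $z$.
\end{proof}

\subsection{The first case}\label{subsect:case1}

Let $P$ and $Q$ be equidecomposable, with real pieces $T_j$. Then
\begin{equation}\label{eq:real}
1_P-1_Q=\sum_j(1-g_j)1_{T_j}.
\end{equation}
Applying $\rho$ gives a similar identity in which the $1_{T_j}$ are replaced by elements
of $F_\bbQ(\bbQ^n)$. Expand these into indicator functions of rational polytopes, and
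remove negative signs using $-(1-g)f=(1-g^{-1})gf$. With new elements $g_j\in G$, we obtain
\begin{equation}\label{eq:stable}
1_P+\sum_j1_{g_jC_j}=1_Q+\sum_j1_{C_j},
\end{equation}
where the $C_j$ are rational polytopes.

Choose a rational triangulation adapted to all the sets in \eqref{eq:stable}. Each of its
open simplices is covered equally often on both sides. So $P\sqcup C\sim Q\sqcup C$, where
$C$ is the disjoint union of the $C_j$.

In case (1) of the theorem, Lemma~\ref{lem:dense} gives $G\cdot P^*=G\cdot Q^*=\bbR^n$. So
Proposition~\ref{prop:cancel} yields $P\sim Q$.
\hspace*{\fill}\qed

\subsection{Polygons}

In case (2), we may suppose that $P$ is non-empty. The set $U:=G\cdot P=G\cdot Q$ is the
complement of finitely many rational orbits, so it is open. It is enough to obtain
\eqref{eq:stable} with all $C_j\subset U$. The map $\rho$ does not guarantee this, so we
use a different splitting.

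Let $F(U)$ be the group generated by the indicator functions of polytopes contained in
$U$. Let $F'(U)$ be the subgroup generated by those polytopes whose edges have rational
(or infinite) slope. The identity \eqref{eq:real} holds in $F(U)$.

\begin{lem}
$F(U)/F'(U)$ is a free $\bbZ[G]$-module.
\end{lem}

\begin{proof}
For a line $\ell$ of irrational slope, let $I(\ell)$ be the group of $\bbZ$-valued step
functions with compact support in $\ell\cap U$, modulo functions with finite support. Given
$f\in F(U)$ and a side $s$ of $\ell$, take the limit of $f$ from the side $s$ and subtract
the value of $f$ on $\ell$. This defines an equivariant map
\[
F(U)\to\bigoplus_{(\ell,s)}I(\ell).
\]
A function in the kernel is constant on the cells of an arrangement of lines of rational
slope, so the kernel is $F'(U)$. The map is surjective: for a short segment in
$\ell\cap U$, use the triangle on the side $s$ which has this segment as hypotenuse and
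legs parallel to the axes, and remove the hypotenuse.

It remains to show that $I(\ell)$ is free over $\bbZ[S]$, where $S$ is the stabilizer of
$(\ell,s)$. The line $\ell$ contains at most one rational point, so $\ell\cap U$ has at most
two components. Step functions on an interval form a free abelian group, with a basis given
by the segments starting at a fixed base point. This settles the case $S=\{1\}$.

A non-trivial element of $S$ cannot have linear part $\pm1$. As it has an irrational
eigendirection, its eigenvalues are irrational units of a real quadratic field. So it has a
unique fixed point $x$, which is the rational point of $\ell$. It follows that $S$ is
infinite cyclic and acts on $\ell$ by homotheties with center $x$. This action is free on
$\ell\ohne\{x\}$.

If $x\in U$, then the segments $[x,y]$ with $y\in\ell\ohne\{x\}$ form a basis of $I(\ell)$
which is permuted freely. If $x\notin U$, then choose a fundamental domain for $S$ in
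$\ell\ohne\{x\}$ consisting of one or two intervals. The group $I(\ell)$ is the direct sum of
the translates of the group of step functions on this domain.
\end{proof}

So there is an equivariant projection $F(U)\to F'(U)$. Applying it to \eqref{eq:real} gives
\eqref{eq:stable} with polytopes $C_j\subset U$ which are defined by inequalities
$\langle a_k,x\rangle\le b_k$, where $a_k\in\bbZ^2$ and $b_k\in\bbR$. Choose a compact rational
polyhedron $K\subset U$ containing all of them.

Consider the set of tuples $(b_k)_k$ for which \eqref{eq:stable} holds and all $C_j$ lie in
$K$. By Fourier--Motzkin elimination, it is a boolean combination of rational half-spaces. It
is non-empty, so it contains a rational point. Hence we may suppose that the $C_j$ are
rational, and Proposition~\ref{prop:cancel} yields $P\sim Q$.
\hspace*{\fill}\qed

\section{Open problems}\label{sect:open}

\subsection{Small polytopes}

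For $n\ge3$, Theorem~\ref{thm:main} does not cover polytopes $P$ which miss some denominator.
For full-dimensional $P$, it would be enough by Proposition~\ref{prop:cancel} to have a version
of Theorem~\ref{thm:retract} for the group $G$ and the open set $G\cdot P$.

In the plane, we used that the stabilizer of an irrational half-plane is trivial or infinite
cyclic. In dimension three, the units of a totally real cubic field already give stabilizers
of rank two. So it is conceivable that irrational cuts do help for polytopes which avoid the
fixed points of such groups.

\subsection{An explicit retraction}

The map $\rho$ depends on the choices made in Definition~\ref{defn:L}, and our proof gives no
control on the denominators of the pieces it produces. Given an equidecomposition of two
rational polytopes as in Theorem~\ref{thm:main}, can one bound the denominators needed for a
rational equidecomposition in terms of the polytopes and of the maps $g_j$?

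\end{document}
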